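\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\tp}{\overset{\mathbb{P}}{\to}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\dd}{{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the limit theorem for the number of occupied boxes in the Bernoulli sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the Bernoulli sieve, $n$ balls are distributed over infinitely many boxes
whose frequencies arise by stick-breaking. Gnedin, Iksanov and Marynych proved
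that, after a change of centering, the number of occupied boxes inherits any
non-degenerate limit law of the underlying renewal process. We give an
elementary proof which treats all limit laws at once. It rests on two
inequalities for the number of renewals, one obtained by projection and the
other by reflection. Domains of attraction, functional limit theorems, the key
renewal theorem and poissonization are not used.
\end{abstract}

\section{Introduction and main result}

The infinite occupancy scheme, whose systematic study goes back to Karlin
\cite{Karlin}, places $n$ balls independently in boxes $1,2,\dots$ according to
given frequencies. Its basic statistic is the number $K_n$ of boxes that
receive a ball. The Bernoulli sieve \cite{Gne} is this scheme in the random
environment
\[
P_k:=W_1\cdots W_{k-1}(1-W_k),\qquad k\in\mn,
\]
where $W,W_1,W_2,\dots$ are i.i.d.\ with values in $(0,1)$. Given $(P_k)$, the
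balls are independent and each chooses box $k$ with probability $P_k$.

Two functions of the environment govern $K_n$. They are the number of renewals
and the number of large frequencies, defined for $x\geq 0$ by
\[
\rho^\ast(x):=\inf\{k\in\mn: W_1\cdots W_k<e^{-x}\},\qquad
N^\ast(x):=\#\{k\in\mn: P_k\geq e^{-x}\}.
\]
Gnedin \cite{Gne} proved a central limit theorem for $K_n$ under moment
conditions. Gnedin, Iksanov, Negadajlov and R\"osler \cite{GINR} transferred
the limit laws of $\rho^\ast(\log n)$ to $K_n$ when $\me|\log(1-W)|<\infty$.
Gnedin, Iksanov and Marynych \cite[Theorem 1.1]{GIM} removed this last
condition. Our purpose is to give a short proof of their theorem.

Throughout, a centering function $g$ is understood to be Borel and bounded on
bounded intervals. This convention is tacit in \cite{GIM}, and
Remark~\ref{rem} shows why it is needed.

\begin{thm}\label{main}
Let $f:\mr_+\to(0,\infty)$ and $g:\mr_+\to\mr$ be such that
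$(\rho^\ast(x)-g(x))/f(x)$ has a proper non-degenerate limit law as
$x\to\infty$. Put
\[
a_n:=f(\log n),\qquad
b_n:=\int_{[0,\log n]} g(\log n-y)\,\mmp\{|\log(1-W)|\in\dd y\},
\]
and let $X_n$ stand for $K_n$ or for $N^\ast(\log n)$. Then $(X_n-b_n)/a_n$ has
the same limit law as $n\to\infty$. In fact,
\begin{equation}\label{strong}
\frac{X_n-b_n}{a_n}-\frac{\rho^\ast(\log n)-g(\log n)}{a_n}\ \tp\ 0 .
\end{equation}
\end{thm}

The statement in \cite{GIM} is the weak convergence, under the standing
assumption that $|\log W|$ is non-lattice. We do not need that assumption. The
five explicit cases of \cite[Corollary 1.2]{GIM}, with normal, stable and
Mittag-Leffler limits, arise when the known normalizations of $\rho^\ast$ are
inserted in the theorem. Here is the first of them.

\begin{example}
Let $\sigma^2:={\rm Var}(\log W)\in(0,\infty)$ and $\mu:=\me|\log W|$. The
central limit theorem for renewals gives a standard normal limit with
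$g(x)=x/\mu$ and $f(x)=(\sigma^2\mu^{-3}x)^{1/2}$. The centering of $K_n$ is
then $b_n=\mu^{-1}\int_0^{\log n}\mmp\{|\log(1-W)|\leq y\}\,\dd y$.
\end{example}

The proof in \cite{GIM} depends on the classification of all possible $f$ and
$g$. The case $g=0$ is treated separately. The other cases use Sgibnev's
extension of the key renewal theorem and two functional limit theorems, one of
them for the $1$-stable domain of attraction, whose centering also needs its
own analysis. The passage to $K_n$ is by poissonization, the key renewal
theorem and depoissonization.

Alsmeyer, Iksanov and Marynych \cite{AIM} later dispensed with poissonization
and obtained functional limit theorems. These are stated case by case, leave
out the tail indices $0$ and $1$, and assume a power moment of $|\log(1-W)|$
when $\me|\log W|<\infty$. For the process $N^\ast$ in the case of finite
variance, Iksanov and Kondratenko \cite{IK} removed that moment assumption.

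In the proof below, $f$, $g$ and the limit law are never identified. Two facts
replace the classification and the functional limit theorems:
\begin{itemize}
\item $\rho^\ast(x)$ is of order at most $f(x)^2$;
\item $\sup_{y\leq x}|\rho^\ast(y)-g(y)|$ is of order at most $f(x)$.
\end{itemize}
We derive both from the hypothesis of the theorem, by means of two inequalities
valid for every non-degenerate renewal process (Lemmas \ref{local} and
\ref{levy}). Apart from basic probability, the only result quoted is the
convergence of types theorem.

Several ingredients are borrowed. From \cite{GIM} come the perturbed random
walk, its approximation by a shot noise with orthogonal errors, and the idea of
controlling large perturbations by a supremum. The direct comparison of $K_n$
with $N^\ast(\log n)$ is due to \cite{AIM}. Our version of it is a first-moment
form of the estimate of Iksanov, Jedidi and Bouzeffour \cite[Section 2]{IJB}.
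Lemma \ref{local} is a bound of Kolmogorov--Rogozin type. It is proved by the
projection argument familiar from the bound on the total influence of a
monotone Boolean function \cite[Section 2.3]{OD}. Lemma \ref{levy} adapts the
reflection proof of L\'evy's maximal inequality to renewal processes, and it is
followed by a standard desymmetrization; see \cite{LT} for both devices.

\section{Renewal estimates for perturbed random walks}

\subsection{Preliminaries}

Let $(\xi_k,\eta_k)$, $k\in\mn$, be i.i.d.\ random vectors with $\xi_k>0$ and
$\eta_k\geq 0$. The two coordinates may be dependent. Put $S_0:=0$,
$S_k:=\xi_1+\dots+\xi_k$ and $T_k:=S_{k-1}+\eta_k$. For $x\in\mr$ define
\[
\rho(x):=\#\{k\geq 0: S_k\leq x\},\qquad N(x):=\#\{k\geq 1: T_k\leq x\},
\]
as well as $U(x):=\me\rho(x)$ and $F(x):=\mmp\{\eta_1\leq x\}$. Thus
$\rho(x)>k$ if and only if $S_k\leq x$, and $\rho(x)\to\infty$ a.s.\ as
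$x\to\infty$. By Markov's inequality,
$U(x)\leq e^x\sum_{k\geq 0}(\me e^{-\xi_1})^k<\infty$. Restarting the walk at
its first entrance to $[z,\infty)$ gives
\begin{equation}\label{interval}
\sum_{k\geq 0}\mmp\{z\leq S_k\leq z+y\}\leq U(y),\qquad z\in\mr,\ y\geq 0.
\end{equation}

We write $Y(x)=\oP(h(x))$ if $Y(x)/h(x)\tp 0$ as $x\to\infty$, and
$Y(x)=\OP(h(x))$ if
$\lim_{A\to\infty}\limsup_{x\to\infty}\mmp\{|Y(x)|>Ah(x)\}=0$.

The convergence of types theorem \cite[Section 14]{Bill} is used in the
following form. {\it If $Z$ is non-degenerate, $Y_j\dod Z$, and
$\alpha_jY_j+\beta_j\dod Z$ for constants $\alpha_j>0$ and $\beta_j\in\mr$,
then $\alpha_j\to 1$ and $\beta_j\to 0$.}

\subsection{Two inequalities for the number of renewals}

The first inequality says that the law of $\rho(x)$ cannot be too concentrated.

\begin{lemma}\label{local}
If $\xi_1$ is non-degenerate, there is a constant $c$ such that
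\[
\mmp\{\rho(x)=k\}\leq c/\sqrt{k},\qquad x\in\mr,\ k\in\mn .
\]
\end{lemma}

\begin{proof}
Choose $0<u<v$ and $p>0$ with $\mmp\{\xi_1\leq u\}\geq p$ and
$\mmp\{\xi_1\geq v\}\geq p$. Let $G$ and $H$ be the distribution functions of
$S_{k-1}$ and $S_k$. Put $Y:=1_{\{S_k\leq x\}}-H(x)$ and
\[
Y_i:=\me(Y\,|\,\xi_i)=G(x-\xi_i)-H(x),\qquad 1\leq i\leq k.
\]
The $Y_i$ are i.i.d.\ and centered, and $\me (YY_i)=\me Y_i^2$. Hence
\[
0\leq\me(Y-Y_1-\dots-Y_k)^2=\me Y^2-k\,\me Y_1^2,
\]
so that $\me Y_1^2\leq 1/k$. With $\delta:=(pk)^{-1/2}$, it follows that
$|Y_1|$ cannot exceed $\delta$ on an event of probability $p$ or more. Since
$Y_1\geq G(x-u)-H(x)$ on $\{\xi_1\leq u\}$ and $Y_1\leq G(x-v)-H(x)$ on
$\{\xi_1\geq v\}$, we get
\[
G(x-u)-\delta\leq H(x)\leq G(x-v)+\delta,\qquad x\in\mr.
\]
In particular $G(t+v-u)-G(t)\leq 2\delta$ for every $t$. Adding up
$\ell:=\lceil u/(v-u)\rceil$ such increments, we obtain
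\[
\mmp\{\rho(x)=k\}=G(x)-H(x)\leq G(x)-G(x-u)+\delta\leq(2\ell+1)\delta .\qedhere
\]
\end{proof}

For the second inequality, let $(S_k')$ be an independent copy of $(S_k)$, with
counting process $\rho'$, and put
\[
\Delta(x):=\sup_{0\leq y\leq x}|\rho(y)-\rho'(y)|.
\]

\begin{lemma}\label{levy}
For $x\geq 0$ and $r\in\mn$,
\[
\mmp\{\Delta(x)>r\}\leq 4\,\mmp\{\rho(x)-\rho'(x)\geq r\}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{k\geq 1: S_{k+r}\leq\min(x,S_k')\}$. Suppose that
$\rho(y)-\rho'(y)>r$ for some $y\in[0,x]$. Then $S_{k+r}\leq y<S_k'$ for
$k=\rho'(y)$, and so $\tau<\infty$. By symmetry,
$\mmp\{\Delta(x)>r\}\leq 2\,\mmp\{\tau<\infty\}$.

The event $\{\tau=k\}$ is determined by $S_1,\dots,S_{k+r}$ and
$S_1',\dots,S_k'$. Given these variables, the walks
$(S_{k+r+j}-S_{k+r})_{j\geq 0}$ and $(S'_{k+j}-S'_k)_{j\geq 0}$ are i.i.d.
Denote their counting processes by $\tilde\rho$ and $\tilde\rho'$, and put
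$z:=x-S_{k+r}$. On $\{\tau=k\}$ we have $z\geq 0$ and $z\geq x-S_k'$, whence
\[
\rho(x)=k+r+\tilde\rho(z),\qquad \rho'(x)\leq k+\tilde\rho'(z).
\]
By symmetry, $\tilde\rho(z)\geq\tilde\rho'(z)$ with conditional probability at
least $1/2$. Summing over $k$ gives
$\mmp\{\rho(x)-\rho'(x)\geq r\}\geq\mmp\{\tau<\infty\}/2$.
\end{proof}

\subsection{From renewals to the perturbed walk}

Put $D(x):=\rho(x)-g(x)$ for $x\geq 0$ and $D(x):=0$ for $x<0$. In the rest of
this section we assume that
\begin{equation}\label{hyp}
D(x)/f(x)\ \dod\ Z,\qquad x\to\infty,
\end{equation}
where $Z$ is finite and non-degenerate. Then $\xi_1$ is non-degenerate, because
otherwise $D$ would be deterministic.

\begin{lemma}\label{cons}
Assumption \eqref{hyp} has the following consequences.
\begin{enumerate}
\item[\rm (a)] $f(x)\to\infty$ and $\rho(x)=\OP(f(x)^2)$.
\item[\rm (b)] $D(x-y)-D(x)=\oP(f(x))$ for each fixed $y\geq 0$.
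\item[\rm (c)] For each $\varepsilon>0$ there are a constant $A$ and, for all
large $x$, events $E_x$ with $\mmp(E_x)\geq 1-\varepsilon$ on which
$\sup_{y\leq x}|D(y)|\leq Af(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At most $2Af(x)+1$ integers lie within distance $Af(x)$ of $g(x)$. By Lemma
\ref{local}, for all $A,m>0$,
\[
\mmp\{\rho(x)>m\}\leq\mmp\{|D(x)|>Af(x)\}+\frac{c\,(2Af(x)+1)}{\sqrt m}.
\]
Take $A$ so large that the first term on the right is eventually below $1/2$.
For fixed $m$ the left side tends to $1$, so
$\liminf_{x\to\infty}c\,(2Af(x)+1)\geq\sqrt m/2$. As $m$ is arbitrary,
$f(x)\to\infty$. For the second assertion put $m=Bf(x)^2$, and let $x$, then
$B$, then $A$ tend to infinity.

(b) By \eqref{interval} and (a), $\rho(x)-\rho(x-y)=\oP(f(x))$. Therefore
\[
\frac{f(x-y)}{f(x)}\cdot\frac{D(x-y)}{f(x-y)}+\frac{g(x-y)-g(x)}{f(x)}
=\frac{\rho(x-y)-g(x)}{f(x)}\ \dod\ Z .
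\]
Convergence of types gives $g(x-y)-g(x)=o(f(x))$, and (b) follows.

(c) With $Z'$ an independent copy of $Z$, we have
\begin{equation}\label{sym}
(\rho(x)-\rho'(x))/f(x)\ \dod\ Z-Z',
\end{equation}
so Lemma \ref{levy} gives $\Delta(x)=\OP(f(x))$. To replace $\rho'$ by $g$, we
first show that for some constant $C$
\begin{equation}\label{half}
\mmp\{|D(y)|\leq Cf(x)\}\geq 1/2\qquad\text{whenever } x\geq C,\ 0\leq y\leq x.
\end{equation}
If not, there are $x_j\geq j$ and $y_j\in[0,x_j]$ such that
$\mmp\{|D(y_j)|>jf(x_j)\}>1/2$ for all $j\in\mn$. Since $jf(x_j)\to\infty$,
$\rho$ is monotone and $g$ is locally bounded, necessarily $y_j\to\infty$. By
\eqref{hyp} the sequence $jf(x_j)/f(y_j)$ is then bounded, and hence
\[
\frac{|\rho(y_j)-\rho'(y_j)|}{f(y_j)}
\leq\frac{\Delta(x_j)}{f(x_j)}\cdot\frac{f(x_j)}{f(y_j)}\ \tp\ 0 .
\]
As $Z$ is non-degenerate, this contradicts \eqref{sym}. So \eqref{half} holds.

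Now choose $B$ with $\mmp\{\Delta(x)>Bf(x)\}\leq\varepsilon/2$ for large $x$,
and let
\[
E_x:=\big\{\mmp\{\Delta(x)>Bf(x)\,|\,\rho\}<1/2\big\}.
\]
By Markov's inequality, $\mmp(E_x)\geq 1-\varepsilon$. Fix a path of $\rho$ in
$E_x$ and a point $y\in[0,x]$. The process $\rho'$ satisfies
$|\rho(y)-\rho'(y)|\leq Bf(x)$ with probability greater than $1/2$. By
\eqref{half} it satisfies $|\rho'(y)-g(y)|\leq Cf(x)$ with probability at least
$1/2$. Some path of $\rho'$ therefore satisfies both, and so
$|D(y)|\leq(B+C)f(x)$.
\end{proof}

\begin{thm}\label{prw}
If \eqref{hyp} holds, then
\[
N(x)-\int_{[0,x]}g(x-y)\,\dd F(y)=D(x)+\oP(f(x)).
\]
\end{thm}

\begin{proof}
We compare both sides with the shot noise
\[
M(x):=\sum_{k\geq 0}F(x-S_k)=\int_{[0,x]}\rho(x-y)\,\dd F(y).
\]

First, $N(x)-M(x)=\sum_{k\geq 1}d_k$, where
$d_k:=1_{\{T_k\leq x\}}-F(x-S_{k-1})$. The $d_k$ vanish for $k>\rho(x)$. They
are martingale differences for the filtration generated by the vectors
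$(\xi_k,\eta_k)$, hence orthogonal. For every $y\geq 0$,
\begin{align*}
\me d_k^2&=\me\big[F(x-S_{k-1})(1-F(x-S_{k-1}))\big]\\
&\leq 1-F(y)+\mmp\{x-y\leq S_{k-1}\leq x\}.
\end{align*}
Apply Chebyshev's inequality to the sum of the $d_k$ over $k\leq Bf(x)^2$, and
use \eqref{interval}. For all $\varepsilon,B>0$ this gives
\begin{multline*}
\mmp\{|N(x)-M(x)|>\varepsilon f(x)\}\\
\leq\mmp\{\rho(x)>Bf(x)^2\}+\frac{B(1-F(y))}{\varepsilon^2}
+\frac{U(y)}{\varepsilon^2f(x)^2}.
\end{multline*}
Let $x$, then $y$, then $B$ tend to infinity. By Lemma \ref{cons}(a),
$N(x)-M(x)=\oP(f(x))$.

It remains to show that
\begin{align*}
J(x)&:=M(x)-\int_{[0,x]}g(x-y)\,\dd F(y)-D(x)\\
&\phantom{:}=\int_{[0,\infty)}\big(D(x-y)-D(x)\big)\,\dd F(y)
\end{align*}
is $\oP(f(x))$. Given $\varepsilon>0$, take $A$ and $E_x$ from Lemma
\ref{cons}(c). Then
\[
\me\bigg[\frac{|J(x)|}{f(x)}1_{E_x}\bigg]\leq
\int_{[0,\infty)}\me\min\bigg(2A,\frac{|D(x-y)-D(x)|}{f(x)}\bigg)\,\dd F(y).
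\]
The right side tends to $0$ by Lemma \ref{cons}(b) and bounded convergence.
Since $\mmp(E_x)\geq 1-\varepsilon$ and $\varepsilon$ is arbitrary,
$J(x)=\oP(f(x))$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $\xi_k:=|\log W_k|$ and $\eta_k:=|\log(1-W_k)|$. Then $P_k=e^{-T_k}$,
$\rho^\ast=\rho$ and $N^\ast=N$. Theorem \ref{prw} with $x=\log n$ is exactly
\eqref{strong} for $X_n=N^\ast(\log n)$. Since $a_n\to\infty$ by Lemma
\ref{cons}(a), the case $X_n=K_n$ will follow from the bound
\begin{equation}\label{sampling}
\me|K_n-N^\ast(\log n)|\leq 4U(1),\qquad n\in\mn.
\end{equation}

Box $k$ is counted by just one of $K_n$ and $N^\ast(\log n)$ in two situations.
Either $nP_k\geq 1$ and the box is empty, or $nP_k<1$ and the box is occupied.
Given the frequencies, the first has probability at most
$e^{-nP_k}\leq 1/(nP_k)$ and the second at most $nP_k$. In both situations the
bound equals $e^{-|T_k-\log n|}$. As $\eta_k$ is independent of $S_{k-1}$,
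\begin{align*}
\me|K_n-N^\ast(\log n)|&\leq\sum_{k\geq 1}\me e^{-|T_k-\log n|}\\
&=\int_{[0,\infty)}\sum_{k\geq 0}\me e^{-|S_k-(\log n-y)|}\,\dd F(y).
\end{align*}
Cut the line into unit intervals on both sides of the point $\log n-y$. By
\eqref{interval}, the integrand is at most
$2U(1)\sum_{j\geq 0}e^{-j}\leq 4U(1)$. This proves \eqref{sampling}, and hence
\eqref{strong} for $X_n=K_n$. The weak convergence of $(X_n-b_n)/a_n$ follows
from \eqref{strong} and the hypothesis. \qed

\begin{rem}\label{rem}
Measurability of $g$ serves to define $b_n$. Local boundedness restricts $g$
only on an initial interval, about which the hypothesis says nothing. Indeed,
by \eqref{hyp} and \eqref{sym} there are $y_0,A,\varepsilon>0$ such that, for
$y\geq y_0$,
\[
\mmp\{|\rho(y)-\rho'(y)|>\varepsilon f(y)\}\geq\varepsilon,\qquad
\mmp\{|D(y)|\leq Af(y)\}\geq 1/2 .
\]
As $\rho$ and $\rho'$ are monotone, the first inequality bounds $f$ on each
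interval $[y_0,x]$, and the second then bounds $g$ there.

On the initial interval the restriction cannot be dropped. Let $|\log(1-W)|$
take the values $\log n-1/n$, $n\geq 2$, each with positive probability. Then
$|\log W|$ is bounded and non-lattice, so the hypothesis holds with
$g(x)=x/\me|\log W|$. Raising $g$ at the points $1/n$ leaves the hypothesis
intact, but makes $b_n$ grow as fast as we please.
\end{rem}

\end{document}
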